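# Asymptotic stability for the discrete Schrödinger equation coupled to a nonlinear oscillator: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopylova proved that solutions of the discrete Schrödinger equation with one nonlinear site, starting near a spectrally stable solitary wave, split into a solitary wave, a free wave, and a remainder of size $O(|t|^{-1/2})$ in $\ell^2$. We give a short, self-contained proof based on one real Volterra equation for the density $|\psi(0,t)|^2$. It uses no modulation equations, no symplectic projections, and no decay estimates for the non-self-adjoint linearization. We also reduce the spectral hypothesis to two explicit inequalities.

## 1. Introduction

### The theorem

Let $a\in C^1(\mathbb R;\mathbb R)$, and let $\delta$ be the unit mass at $0\in\mathbb Z$. Put $(Ay)(x)=y(x+1)+y(x-1)$ and $\Delta=A-2$. We study

$$
i\dot\psi=-\Delta\psi-a\big(|\psi(0,t)|^2\big)\,\psi(0,t)\,\delta . \tag{1}
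$$

This is a locally Lipschitz ODE in $\ell^2(\mathbb Z)$ that conserves the norm, so its solutions are global. We write $\|y\|_{\ell^p_\beta}=\|(1+|x|)^\beta y\|_{\ell^p}$.

For real $b\ne0$, the self-adjoint operator $A_by=Ay+b\,y(0)\delta$ has exactly one eigenvalue,
$$E=\operatorname{sgn}(b)\sqrt{4+b^2}.$$
Let $\varphi_b$ be the eigenfunction with $\varphi_b(0)=1$. The nonzero solitary waves of (1) are

$$
e^{i\omega t}z\varphi_b,\qquad z\in\mathbb C\setminus\{0\},\quad b=a(|z|^2)\neq0,\quad \omega=E-2 .
$$

Put $\kappa=|z|^2a'(|z|^2)$. For $z>0$, the linearization at this wave is
$$\dot\chi=i(A_b-E)\chi+i\kappa(\chi+\bar\chi)(0)\,\delta .$$
Its eigenvalue equation for the eigenvalue $i\tau$, in the variables $(X,Y)$ corresponding to $(\chi,\bar\chi)$, is

$$
(E+\tau-A_b)X=\kappa\,(X+Y)(0)\,\delta=(E-\tau-A_b)Y. \tag{2}
$$

The spectral hypothesis is the following.

> **(SP)** We have $\kappa\ne(4b+b^3)/4$. The linearization has no nonzero eigenvalue. It has no threshold resonance, that is, (2) has no nonzero bounded solution for $\tau=\pm\omega,\ \pm(\omega+4)$.

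**Theorem.** *Suppose that the solitary wave $e^{i\omega_0t}z_0\varphi_{b_0}$ satisfies (SP). There are $d_0,K>0$ with the following property. If $\psi$ solves (1) with initial value $\psi_0$, and*
$$d:=\|\psi_0-z_0\varphi_{b_0}\|_{\ell^1_2}\le d_0,$$
*then there are solitary waves $e^{i\omega_\pm t}z_\pm\varphi_{b_\pm}$ and $\Phi_\pm\in\ell^2$ such that*

$$
\big\|\psi(t)-e^{i\omega_\pm t}z_\pm\varphi_{b_\pm}-e^{it\Delta}\Phi_\pm\big\|_{\ell^2}\le Kd\,(1+|t|)^{-1/2},\qquad \pm t\ge0. \tag{3}
$$

*Moreover, $|z_\pm-z_0|+\|\Phi_\pm\|_{\ell^2}\le Kd$.*

This contains Kopylova's main theorem [1, Theorem 2.6], which assumes smallness in $\ell^2\cap\ell^1_\beta$ with $\beta\ge2$, and also assumes $\kappa\ne0$. Lemma 1 below shows that (SP) is equivalent to

$$
\gamma_-<\frac{\kappa}{b}<\gamma_+,\qquad\text{where}\quad 
\gamma_\pm=\frac{2-s_\pm}{2(s_\pm-1)},\quad s_\pm=\sqrt{1\pm\frac2{|E|}} . \tag{4}
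$$

**On the hypothesis.** In [1, §§3–4] the spectral condition is used in the following form: a determinant $D(\lambda)$ has a double zero at $0$ and no other zero, including on the continuous spectrum. This is exactly (SP); see the remark after Lemma 1.

The wording of [1, Definition 2.5] is looser in two respects. It misprints the denominator $4$ as $2$ (Lemma 2.4 and Proposition A.1 of [1] have $4$), and it does not mention thresholds. Read literally, it would admit three more values of $\kappa/b$. The appendix gives a counterexample at each of them, so they must be excluded. The proof of the theorem does not use the appendix.

### Previous work

The subject goes back to Soffer–Weinstein [5] and Buslaev–Perelman [3]. The only earlier proof of this theorem that I know is the one in [1]. It adapts the treatment of the continuum model by Buslaev, Komech, Kopylova and Stuart [2], and refers to [2, 4] for several steps.

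That proof computes the matrix resolvent kernel of the linearization and proves weighted decay for its group. It then constructs symplectic projections and modulation equations, freezes the linearization, compares the moving and frozen projections, and closes by majorants.

For lattices with a power nonlinearity at every site, small solitons are treated in [6, 7]. Maeda and Yoneda [8] give a short proof near the anti-continuous limit, where the linearization is close to a self-adjoint operator. These works also use modulation, and they do not cover (1).

### What is new

We regard (1) as a linear equation with the real, time-dependent coupling $a(n(t))$, where $n(t)=|\psi(0,t)|^2$. Two observations then suffice.

1. To first order, a real perturbation of the coupling only rotates the phase of the bound-state amplitude. The bound state therefore drops out of the linear response of $n$. This leaves a scalar Volterra equation with a kernel of size $O(t^{-3/2})$.
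2. On $[0,T]$ we expand about the value $n(T)$. This determines the one unknown constant in the Volterra equation, and the resulting estimate is the Cauchy criterion for $n$.

Besides being shorter, the proof gives the criterion (4) and allows $\kappa=0$. It also uses only $a\in C^1$. That is the regularity assumed in [1], although the quadratic remainder bound used there requires more.

Several ingredients are borrowed. Reducing a point nonlinearity to a complex Volterra equation for $\psi(0,t)$ is standard in well-posedness theory [9]. Inverting a Volterra equation for a density under a Penrose condition is the usual approach to Landau damping [10]. Choosing the reference parameter at the final time goes back to [3].

### Reductions and notation

Since $\overline{\psi(-t)}$ also solves (1), it suffices to treat $t\ge0$.

The map $\psi\mapsto(-1)^xe^{-4it}\bar\psi$ replaces $a$ by $-a$ and $(b,E,\kappa)$ by $(-b,-E,-\kappa)$. It preserves (SP), free solutions, and all the norms. **We therefore assume $b>0$**, so that $E>2$.

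For functions of time, set
$$
\|f\|_T=\sup_{0\le t\le T}(1+t)^{3/2}|f(t)|,\qquad (f*g)(t)=\int_0^tf(t-s)g(s)\,ds .
$$
Splitting the integral at $t/2$ gives
$$
\|f*g\|_T\le12\,\|f\|_T\|g\|_T. \tag{5}
$$

## 2. Three linear lemmas

For $\xi\in\mathbb C\setminus[-2,2]$, write $\xi=\zeta+\zeta^{-1}$ with $|\zeta|<1$, and put
$$
u_\xi(x)=\zeta^{|x|},\qquad \sigma(\xi)=\zeta^{-1}-\zeta=\sqrt{\xi^2-4},\qquad G(\xi)=\frac1{\sigma(\xi)-b}.
$$
Direct substitution gives $(\xi-A_b)u_\xi=(\sigma(\xi)-b)\delta$. Hence $E$ is the only spectral point of $A_b$ outside $[-2,2]$, we have $\varphi_b=u_E$, and
$$
(\xi-A_b)^{-1}\delta=G(\xi)\,u_\xi. \tag{6}
$$

Let $\mu=\|\varphi_b\|_{\ell^2}^{-2}=b/E$, and let $P$ be the orthogonal projection onto $\varphi_b^\perp$. By the spectral theorem,
$$
G(\xi)=\frac{\mu}{\xi-E}+\int_{[-2,2]}\frac{d\nu(\alpha)}{\xi-\alpha},
$$
where $\nu$ is the spectral measure of $P\delta$, a nonzero positive measure. The pole cancels in the even function
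$$
h(\tau):=G(E+\tau)+G(E-\tau)=\int\frac{2(E-\alpha)}{(E-\alpha)^2-\tau^2}\,d\nu(\alpha). \tag{7}
$$
Thus $h$ is holomorphic off the cuts $\pm J$, where $J=[E-2,E+2]$. Its boundary values at $\tau=\pm(E-2\cos\theta)$ are
$$
G(2E-2\cos\theta)-\frac1{b+2i\sin\theta}. \tag{8}
$$
The two signs of $\theta$ correspond to the two sides of a cut. The first term of (8) is real and smooth, because $2E-2>E$.

**Lemma 1.** *The following are equivalent:*

- *(i) (SP);*
- *(ii) $1-\kappa h$ has no zero, either off the cuts or among its boundary values;*
- *(iii) the inequalities (4).*

*Proof.* Let $\tau\ne0$ lie off the cuts. By (6), every $\ell^2$ solution of (2) is a multiple of
$$\big(G(E+\tau)u_{E+\tau},\ G(E-\tau)u_{E-\tau}\big).$$
This pair solves (2) exactly when $\kappa h(\tau)=1$. The same holds for bounded solutions at the endpoints of the cuts, with $u_{\pm2}(x)=(\pm1)^x$.

In the interior of the cuts, (8) is not real, so $1-\kappa h\ne0$. There are no eigenvalues on the cuts either. Indeed, for $\tau\in J$ the free recurrence for $Y$ has no nonzero square-summable solution on a half-line, so $Y=0$ and then $X=0$. The case $\tau\in-J$ is symmetric.

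Finally, $G(E+\tau)=\mu/\tau+2/(bE^2)+O(\tau)$, so $h(0)=4/(4b+b^3)$. This proves that (i) and (ii) are equivalent.

By (7), $h$ is real off the cuts only when $\tau^2$ is real. As $\tau^2$ runs through $(-\infty,(E-2)^2]$, the function $h$ increases strictly from $0$ to $h(E-2)$. As $\tau^2$ runs through $[(E+2)^2,\infty)$, it increases strictly from $h(E+2)$ to $0$. So (ii) says that $\kappa h(E-2)<1$ and $\kappa h(E+2)<1$. By (8),
$$
h(E\mp2)=\frac1{2\sqrt{E(E\mp2)}-b}-\frac1b=\frac1{b\gamma_\pm}.
$$
Hence (ii) is equivalent to (iii). ∎

*Remark.* The determinant of [1] is
$$D(i\tau)=\big(\sigma(E+\tau)-b\big)\big(\sigma(E-\tau)-b\big)\big(1-\kappa h(\tau)\big).$$
The product of the first two factors has a double zero at $0$ and no other zero. So the condition on $D$ used in [1] is (ii).

For the rest of the proof, fix
$$r_0=|z_0|^2,\qquad \kappa=r_0\,a'(r_0).$$
Let $b$ range over a compact interval $B\subset(0,\infty)$ centred at $b_0$, small enough that (4) holds on $B$ with this fixed $\kappa$. The objects $E,\omega,\mu,P,h$ depend on $b$. **All constants below are uniform in $b\in B$ and in $T$.**

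**Lemma 2.** *Let $m$ be holomorphic in $U\setminus[-2,2]$, where $U$ is a neighbourhood of $[-2,2]$. Suppose that $m(\zeta+\zeta^{-1})$ extends continuously to $\zeta=e^{i\theta}$, with boundary values $m^*(\theta)$ of class $C^2$. Then, for a contour closely encircling $[-2,2]$,*
$$
\Big|\oint e^{it\xi}m(\xi)\,d\xi\Big|\lesssim(1+|t|)^{-3/2}\|m^*\|_{C^2},\qquad t\in\mathbb R .
$$

*Proof.* Shrink the contour onto the segment. Up to sign, the integral becomes
$$\int_{-\pi}^{\pi}2\sin\theta\,e^{2it\cos\theta}m^*(\theta)\,d\theta .$$
This settles $|t|\le1$. For $|t|\ge1$, integration by parts shows that its modulus is
$$\frac1{|t|}\,\Big|\int_{-\pi}^{\pi}e^{2it\cos\theta}(m^*)'(\theta)\,d\theta\Big| .$$
The primitive $\int_{-\pi}^{\theta}e^{2it\cos\vartheta}d\vartheta$ is $O(|t|^{-1/2})$, uniformly for $|\theta|\le\pi$. This is van der Corput's lemma [11, Ch. VIII, §1.2]: on each interval $[j\pi/4,(j+1)\pi/4]$, the phase $2\cos\vartheta$ has either a second derivative of modulus at least $1$, or a monotone first derivative of modulus at least $1$. One more integration by parts finishes the proof. ∎

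By (6) and the symmetry of the resolvent matrix,
$$
(e^{itA_b}Py)(0)=\frac1{2\pi i}\oint e^{it\xi}\,G(\xi)\sum_x\zeta^{|x|}y(x)\,d\xi .
$$
Here $m^*(\theta)=-(b+2i\sin\theta)^{-1}\sum_xe^{i|x|\theta}y(x)$, so Lemma 2 gives
$$
|(e^{itA_b}Py)(0)|\lesssim(1+t)^{-3/2}\|y\|_{\ell^1_2}. \tag{9}
$$
In particular, the two kernels
$$
k(t)=\big(e^{it(A_b-E)}P\delta\big)(0),\qquad L(t)=2\operatorname{Re}\big(ik(t)\big)=2\int\sin\big((E-\alpha)t\big)\,d\nu(\alpha)
$$
are $O((1+t)^{-3/2})$. By (7), the Laplace transform of $L$ is $\widehat L(\lambda)=h(i\lambda)$.

**Lemma 3.** *There is $T_0$ such that the following holds for every $T\ge T_0$. Let $\rho,g\in C[0,T]$, let $c$ be a constant, and suppose that*
$$
\rho=c+\kappa L*\rho+g\quad\text{on }[0,T],\qquad\rho(T)=0 .
$$
*Then $\|\rho\|_T\lesssim\|g\|_T$.*

*Proof.* By Lemma 1, the even function $m=\kappa h/(1-\kappa h)$ is holomorphic off $\pm J$. It is $O(|\tau|^{-2})$ at infinity, and by (8) its boundary values are smooth in $(\theta,b)$. Define
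$$
R(t)=\frac1{2\pi}\oint e^{it\tau}m(\tau)\,d\tau,
$$
with one counterclockwise loop around each cut. Substitute $\tau=\pm(E-\xi)$ in the two loops. Lemma 2 then gives $|R(t)|\lesssim(1+t)^{-3/2}$.

For $\operatorname{Re}\lambda>0$, Cauchy's formula in the exterior of the loops gives
$$\widehat R(\lambda)=\frac1{2\pi}\oint\frac{m(\tau)\,d\tau}{\lambda-i\tau}=m(i\lambda).$$
Thus $(1+\widehat R)(1-\kappa\widehat L)=1$, that is, $R=\kappa L+\kappa R*L$. Convolving the equation for $\rho$ with $R$ and adding the result to that equation, we obtain
$$
\rho=cS+g+R*g,\qquad S(t)=1+\int_0^tR(s)\,ds. \tag{10}
$$

The function $S$ is bounded. It converges, uniformly in $b$, to $1+m(0)=(1-\kappa h(0))^{-1}\ne0$. Choose $T_0$ so that $|S(T)|\gtrsim1$ for $T\ge T_0$. Evaluating (10) at $T$ and using (5) gives
$$|c|\lesssim(1+T)^{-3/2}\|g\|_T .$$
Hence $\|cS\|_T\lesssim\|g\|_T$, and the claim follows from (10) and (5). ∎

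## 3. Proof of the theorem

### Step 1. The equation for the density

Let $n(t)=|\psi(0,t)|^2$. Take any constant $r$ close to $r_0$, and put
$$
b=a(r),\qquad\rho(t)=n(t)-r,\qquad v(t)=a(n(t))-a(r),\qquad\epsilon=d+|r-r_0| .
$$
Decompose orthogonally:
$$e^{-i\omega t}\psi(t)=z(t)\varphi_b+\eta(t),\qquad\eta(t)\perp\varphi_b .$$
Set $w(t)=\eta(0,t)$ and $p=z+w$, so that $|p|^2=n$. Equation (1) becomes
$$
\dot z=i\mu\,vp,\qquad\dot\eta=i(A_b-E)\eta+i\,vp\,P\delta. \tag{11}
$$
By Duhamel's formula,
$$
w=f+ik*(vp),\qquad f(t)=\big(e^{it(A_b-E)}P\psi_0\big)(0). \tag{12}
$$
We have $P\psi_0=P(\psi_0-z_0\varphi_b)$, and the map $b\mapsto\varphi_b$ is Lipschitz into $\ell^1_2$. So (9) gives $\|f\|_T\lesssim\epsilon$.

Fix $T>0$, and suppose that
$$N:=\epsilon+\|\rho\|_T\le N_0,$$
where $N_0$ is a small constant. Below, $o(\cdot)$ refers to $N\to0$, uniformly in all other quantities.

On $[0,T]$ we have $|p|^2=r_0+O(N)$. The mean value theorem gives $v=(a'(r_0)+o(1))\rho$. By (12) and (5),
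$$
\|v\|_T+\|w\|_T\lesssim N. \tag{13}
$$
By (11), $z$ varies by $O(N)$ on $[0,T]$. Hence so does $p=z+w$, and therefore
$$
\overline{p(t)}\,p(s)\,v(s)=(\kappa+o(1))\,\rho(s),\qquad0\le s,t\le T. \tag{14}
$$
Since $v$ is real, $|z|^2$ changes only at second order:
$$
\frac d{dt}|z|^2=2\mu v\operatorname{Re}\big(i\bar z(z+w)\big)=-2\mu v\operatorname{Im}(\bar zw)=O\big(N^2(1+t)^{-3}\big). \tag{15}
$$

Now insert (12) into the identity $|p|^2=|z|^2+2\operatorname{Re}(\bar pw)-|w|^2$. This gives
$$
\rho=c+\kappa L*\rho+g,\qquad c=|z(T)|^2-r, \tag{16}
$$
where
$$
\begin{aligned}
g(t)={}&2\operatorname{Re}\big(\overline{p(t)}f(t)\big)+\big(|z(t)|^2-|z(T)|^2\big)-|w(t)|^2\\
&+2\operatorname{Re}\int_0^tik(t-s)\Big[\overline{p(t)}\,p(s)v(s)-\kappa\rho(s)\Big]ds .
\end{aligned}
$$
In the norm $\|\cdot\|_T$, the first term is $O(\epsilon)$. The second and third are $O(N^2)$, by (15) and (13). The last is $o(N)$, by (14) and (5). Thus
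$$
\|g\|_T\le O(\epsilon)+o(N). \tag{17}
$$

### Step 2. The density converges

For each $T$, choose $r=n(T)$, so that $\rho(T)=0$. The quantities of Step 1 become the continuous functions
$$
\epsilon(T)=d+|n(T)-r_0|,\qquad N(T)=\epsilon(T)+\sup_{0\le t\le T}(1+t)^{3/2}|n(t)-n(T)| .
$$
Apply Lemma 3 to (16) and use (17). After decreasing $N_0$ to absorb the term $o(N)$, we get a constant $K_0$ such that
$$
T\ge T_0,\quad N(T)\le N_0\quad\Longrightarrow\quad N(T)\le K_0\,\epsilon(T). \tag{18}
$$

Fix $T_1\ge T_0$ with $K_0(1+T_1)^{-3/2}\le\frac12$. Compare $\psi$ with the unperturbed solitary wave by Gronwall's inequality in $\ell^2$. For $d\le1$, this gives $|n(t)-r_0|\le K_1d$ on $[0,T_1]$.

If $T\ge T_1$ and $N(T)\le N_0$, then (18) yields
$$
\epsilon(T)\le d+|n(T_1)-r_0|+|n(T_1)-n(T)|\le(1+K_1)d+\tfrac12\epsilon(T).
$$
So $\epsilon(T)\le2(1+K_1)d$. Using (18) again, we find a constant $K_2$ such that
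$$
T\ge T_1,\quad N(T)\le N_0\quad\Longrightarrow\quad N(T)\le K_2d .
$$
After enlarging $K_2$, the Gronwall bound also gives $N(T_1)\le K_2d$. Choose $d_0\le1$ with $K_2d_0<N_0$. By continuity, $N(T)\le K_2d$ for all $T\ge T_1$.

In particular, $|n(t)-n(T)|\le K_2d\,(1+t)^{-3/2}$ whenever $T\ge\max(t,T_1)$. Hence $n(t)$ has a limit $r_+$. Passing to the limit in the bound for $N$ gives
$$
d+|r_+-r_0|+\sup_{t\ge0}\,(1+t)^{3/2}|n(t)-r_+|\le K_2d. \tag{19}
$$

### Step 3. Scattering

Use the decomposition of Step 1 with $r=r_+$. By (19) and (13),
$$|v(t)|+|w(t)|\lesssim d\,(1+t)^{-3/2}\qquad\text{for all }t\ge0 .$$
By (11), there is $z_+$ with $z(t)=z_++O(d(1+t)^{-1/2})$. Since $w\to0$, we have $|z_+|^2=\lim n=r_+$. Thus $b=a(|z_+|^2)$, and $e^{i\omega t}z_+\varphi_b$ is a solitary wave.

Again by (11),
$$
\frac d{dt}\Big(e^{-it\Delta}e^{i\omega t}\eta\Big)=i\,e^{-it\Delta}e^{i\omega t}\big(b\,w\,\delta+vp\,P\delta\big).
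$$
The right side is $O(d(1+t)^{-3/2})$ in $\ell^2$. Hence there is $\Phi_+\in\ell^2$ with
$$\|e^{i\omega t}\eta(t)-e^{it\Delta}\Phi_+\|_{\ell^2}\lesssim d\,(1+t)^{-1/2}.$$
Adding the two components of $\psi$ proves (3). The bounds on $z_+$ and $\Phi_+$ follow because $|z(0)-z_0|+\|\eta(\cdot,0)\|_{\ell^2}\lesssim d$. ∎

## Appendix. The three borderline values must be excluded

The literal wording of [1, Definition 2.5] requires $\kappa\notin\{0,(4b+b^3)/2\}$ and the absence of nonzero eigenvalues. By the proof of Lemma 1, this holds exactly when
$$
\kappa/b\in\big([\gamma_-,\gamma_+]\setminus\{0\}\big)\cup\{E^2/4\}.
$$
The theorem covers all these values except $\gamma_-$, $\gamma_+$ and $E^2/4$.

**Proposition.** *Fix $\beta\ge2$. For each of these three values of $\kappa/b$, there are $a\in C^1$ and a solitary wave with that value such that the soliton asymptotics fail for initial data arbitrarily close to the wave in $\ell^1_\beta$. They fail even if the remainder is only required to be $o(1)$.*

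*Proof.* By the Riemann–Lebesgue lemma, the asymptotics would imply
$$
\psi(0,t)-z_+e^{i\omega_+t}\to0. \tag{20}
$$
We construct solutions that violate (20). Take $z_0=1$ and $b_0=6$, so that $E(b_0)>6$.

**The values $\gamma_\pm$.** We construct quasiperiodic breathers, in the spirit of [13]. Let $a$ be a quadratic polynomial with $a(1)=b_0$ and $a'(1)=b_0\gamma_\pm$. Choose $a''(1)$ so that
$$ra'(r)/a(r)-\gamma_\pm\big(E(a(r))\big)$$
has nonzero derivative at $r=1$. Then there are $r$ arbitrarily close to $1$ for which $b=a(r)$ and $\kappa=ra'(r)$ put $\kappa/b$ slightly outside $[\gamma_-,\gamma_+]$. Fix such an $r$.

By (7), the equation $\kappa h(\tau)=1$ has exactly one positive root $\tau_*\notin J$, and this root is simple. It lies just below $E-2$ or just above $E+2$. Since $E>6$, in both cases all the numbers $\xi_j=E+j\tau$, $j\in\mathbb Z$, avoid $[-2,2]$ when $\tau$ is near $\tau_*$.

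For $q\in\ell^1(\mathbb Z;\mathbb R)$, put $Q(s)=\sum q_je^{ijs}$. The function
$$\psi(t)=\sum_jq_j\,e^{i(\xi_j-2)t}u_{\xi_j}$$
solves (1) provided that
$$
\mathcal F(q,\tau)_j:=q_j-\sigma(\xi_j)^{-1}\big[a(|Q|^2)Q\big]_j=0\qquad(j\in\mathbb Z),
$$
where $[\,\cdot\,]_j$ is the $j$th Fourier coefficient. The map $\mathcal F$ is smooth into $\ell^1$. It vanishes for all $\tau$ at the point $q^0$ corresponding to $Q\equiv\sqrt r$.

The derivative $\mathcal L(\tau)=D_q\mathcal F(q^0,\tau)$ is the identity plus a compact operator, and it splits into blocks indexed by $\{j,-j\}$. The block $j=0$ equals $-2\kappa/b\ne0$. For $j\ge1$, the block has determinant
$$
\frac{(\sigma(\xi_j)-b)(\sigma(\xi_{-j})-b)}{\sigma(\xi_j)\,\sigma(\xi_{-j})}\,\big(1-\kappa h(j\tau)\big).
$$
At $\tau_*$ only the block $j=1$ is singular, and its determinant has a simple zero. Consequently:

- the kernel of $\mathcal L(\tau_*)$ is spanned by the vector $q^1$ with entries $q^1_{\pm1}=G(E\pm\tau_*)$ and zeros elsewhere;
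- the range of $\mathcal L(\tau_*)$ has codimension one and does not contain $\mathcal L'(\tau_*)q^1$.

These are the hypotheses of the Crandall–Rabinowitz theorem [12, Theorem 1.7]. It yields zeros $(q^0+\varepsilon q^1+o(\varepsilon),\ \tau_*+o(1))$ of $\mathcal F$ as $\varepsilon\to0$. For these,
$$|Q(s)|^2=r+2\varepsilon\sqrt r\,\kappa^{-1}\cos s+o(\varepsilon).$$
So $|\psi(0,t)|=|Q(\tau t)|$ is periodic and nonconstant, and (20) fails. The initial data tend to $\varphi_{b_0}$ in $\ell^1_\beta$ as $\varepsilon\to0$ and then $r\to1$.

**The value $E^2/4$.** Put $b=b_0$ and consider the linear equation
$$\dot\psi=i(A_{b+1/t}-2)\psi,\qquad t\ge1 .$$
The series $e^{i\omega t}t^{i\mu}\sum_{j\ge0}t^{-j}\phi_j$, with $\phi_0=\varphi_b$, solves it formally if
$$
(E-A_b)\phi_{j+1}=\phi_j(0)\delta-(\mu+ij)\phi_j .
$$
For $j=0$ the right side is $P\delta$. For $j\ge1$, it is orthogonal to $\varphi_b$ if we take
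$$\phi_j=P\phi_j+\frac{\mu}{ij}(P\phi_j)(0)\,\varphi_b .$$
This determines all the $\phi_j$ recursively. They decay exponentially, because the kernel of $(E-A)^{-1}$ does. Also,
$$2\operatorname{Re}\phi_1(0)=2\int\frac{d\nu(\alpha)}{E-\alpha}=h(0).$$

Fix an integer $l\ge\beta+1$, so that $\ell^2_l\subset\ell^1_\beta$. Truncating the series at $j=l+3$ leaves a residual $O(t^{-l-4})$ in $\ell^2_l$. Solutions $y$ of the linear equation conserve the $\ell^2$ norm and satisfy $\big|\frac d{dt}\|y\|_{\ell^2_j}\big|\lesssim\|y\|_{\ell^2_{j-1}}$ for $1\le j\le l$. The propagator from time $s$ to time $t$ is therefore $O((1+|t-s|)^l)$ on $\ell^2_l$.

Duhamel's formula from $t=\infty$ now gives an exact solution. Its difference from the truncated series, and the time derivative of that difference, are $O(t^{-3})$ in $\ell^2_l$. Its density satisfies
$$
n(t)\to1,\qquad\dot n(t)=-h(0)\,t^{-2}+O(t^{-3}).
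$$
So $n$ is eventually strictly decreasing, and we may define $a$ by $a(n(t))=b+1/t$ for large $t$. This function extends to $a\in C^1(\mathbb R)$ with $a(1)=b$ and $a'(1)=1/h(0)=bE^2/4$.

With this $a$, the function $\psi$ solves (1) for large $t$. Up to a phase, $\psi(T)$ tends to $\varphi_b$ in $\ell^1_\beta$ as $T\to\infty$. But $\psi(0,t)=e^{i\omega t}t^{i\mu}+o(1)$ with $\mu\ne0$. Hence the time translates of $\psi$ violate (20). ∎
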